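\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Finite-time blowup for the critical $H^{d/2+1}$ metric on $\mathrm{Diff}(\mathbb{R}^{d})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Arnold equation of right-invariant Sobolev metrics of the critical order $s=\frac d2+1$. On the circle its solutions are known to be global. We show that in every dimension $d\ge2$ there are $C^1$ solutions of finite energy that break down in finite time, by concentrating all but an arbitrarily small fraction of their energy at one point. We also find the regularity needed to prevent this. In $H^s$ with the additional Fourier weight $\exp((\log|\xi|)^\theta)$, $0<\theta<1$, the equation is always locally well-posed, and it is globally well-posed if and only if $\theta\ge\frac12$. As a consequence, the geodesic flow has no continuous extension to the energy space, and weak solutions of finite energy can lose energy and are not unique. The results do not depend on the lower-order terms of the metric.
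\end{abstract}

\maketitle

\section{Introduction}

This article shows that geodesics of the critical Sobolev metric on the diffeomorphism group of $\RR^d$ can break down in finite time as soon as $d\ge2$. Geodesic equations of right-invariant metrics entered fluid mechanics with the work of Arnold~\cite{Arn} and of Ebin and Marsden~\cite{EM}. On the full diffeomorphism group they are called EPDiff equations. They contain the Camassa--Holm equation, and they are the basic equations of diffeomorphic shape analysis.

The long-time behaviour depends on the order $s$ of the metric. For $s>\frac d2+1$ solutions are global~\cite{EKb,BEK,BV}. At the critical order $s=\frac d2+1$ the conserved energy just fails to control the Lipschitz norm. On the circle, global existence was nevertheless proved by Preston and Washabaugh~\cite{PW} for the Weil--Petersson metric, and by Bauer, Kolev and Preston~\cite{BKP} for general metrics of order $\frac32$. Their argument bounds $\norm{u_x(t)}_{L^\infty}$ in terms of $t$, the energy and $\norm{u_x(0)}_{L^\infty}$ alone.

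We prove that no such bound exists in higher dimensions. We use the spaces $X^\theta$, $0<\theta<1$, obtained from $H^s$ by inserting the weight $\exp((\log|\xi|)^\theta)$. They consist of $C^1$ vector fields and contain $H^q$ for every $q>s$. Theorem~\ref{thm:wp} states that the critical equation is locally well-posed in each $X^\theta$, and globally if $\theta\ge\frac12$. Our main result, Theorem~\ref{thm:blowup}, gives for each $\theta<\frac12$ a solution in $X^\theta$ that moves almost all of its energy into a single point in finite time.

\subsection*{The energy space}
Above the critical order the metric is a strong, complete metric on the group of $H^s$ diffeomorphisms, and the geodesic flow acts continuously on the energy space $H^s$~\cite{BEK,BV}. Gay-Balmaz and Ratiu~\cite{GR} obtained a critical version of this picture for the Weil--Petersson metric, with global geodesics for velocities in $H^{3/2}$, and it is suggested in~\cite{BKP} that other critical metrics on the circle behave in the same way. For $d\ge2$ the flow has no continuous extension to $H^s$ (Corollary~\ref{cor:flow}), and weak solutions in $H^s$ are neither conservative nor unique (Theorem~\ref{thm:weak}). This differs from the norm inflation in $H^{d/2+1}$ known for equations of lower order~\cite{BL,LYZh}, since here that norm is controlled by the energy. We do not know whether weak solutions with non-increasing energy are unique.

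\subsection*{Subcritical orders}
For $s<\frac d2+1$ breakdown from smooth data is known in many cases; see~\cite{CL,LYZ,BPVa,BPVb}. Bauer, Habermann, Preston and Valletta~\cite{BHPV} recently proved it for $(-\Delta)^s$ and all real $s\in[1,\frac d2+1)$, using radial solutions. For $\frac d2<s<\frac d2+1$ two point momenta can also collide in finite time. At the critical order, however, every finite system of point momenta exists globally, by a theorem of Habermann, Preston and Sommer~\cite{HPS}. Our solution consists of infinitely many.

\subsection*{The role of the dimension}
The leading part of the critical energy is invariant under dilations, which are the only linear maps of a line. For $d\ge2$ a hyperbolic strain does change the energy of a small structure. We exploit this with clusters of six particles that carry almost no energy while they are flat. When a strain opens such a cluster, it acts as an elastic wall and reverses the strain. The equation then reduces to a billiard in a Hilbert space, in which two reflections transfer the energy from the scale $e^{-\kappa}$ to the scale $e^{-4\kappa}$.

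Two ideas behind this construction come from earlier work. C\'ordoba, Mart\'inez-Zoroa and Zheng~\cite{CMZ} produced singular Euler flows from infinitely many separated scales that interact through the strain at the origin. Tao~\cite{Tao} produced blowup for an averaged Navier--Stokes equation by a delayed and nearly complete transfer of energy from each scale to the next. The proof of Theorem~\ref{thm:wp} uses known tools: the method of~\cite{EM}, commutator symbols as in~\cite{EKa,BEK}, and a logarithmic inequality of Brezis--Gallouet type~\cite{BG}.

\section{Right-invariant metrics on $\Diff(\RR^d)$}

Let $\Diff(\RR^d)$ be the group of diffeomorphisms $\id+f$ with $f\in H^\infty(\RR^d,\RR^d)$. A positive Fourier multiplier $A$, the \emph{inertia operator}, defines the inner product
\[
G(u,v)=\int Au\cdot v\,dx,\qquad \norm u_A^2=G(u,u),
\]
and hence a right-invariant metric on this group. We call $\norm u_A^2$ the \emph{energy} and write $\nabla_uv=(u\cdot\nabla)v$. The Eulerian velocity of a geodesic solves the EPDiff equation
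\begin{equation}\label{eq:epdiff}
m_t+\nabla_um+(\nabla u)^Tm+(\dv u)\,m=0,\qquad m=Au .
\end{equation}
If $u$ is a solution and $\nu\in\RR$, then $\nu u(\nu t)$ is a solution as well.

For a multilinear form $T$ on vector fields, put
\[
T'(w,u_1,\dots,u_n)=-\sum_iT(u_1,\dots,\nabla_wu_i,\dots,u_n).
\]
This defines a trilinear form $G'$ and a quadrilinear form $G''$. Tested with a field $\phi\in C_c^\infty$, equation~\eqref{eq:epdiff} becomes
\begin{equation}\label{eq:weak}
\frac d{dt}G(u,\phi)=\cN(u,\phi):=\tfrac12G'(\phi,u,u)+G(u,\nabla_u\phi),
\end{equation}
and for smooth $u$ we have
\begin{equation}\label{eq:local}
\cN(u,\phi)=\jb{m,\nabla_u\phi-\nabla_\phi u}.
\end{equation}
An equivalent form of~\eqref{eq:weak} is
\begin{equation}\label{eq:spray}
u_t+\nabla_uu=Q(u,u),
\end{equation}
where $G(Q(u,v),\phi)=\Gamma(u,v,\phi):=\frac12\big(G'(\phi,u,v)-G'(u,v,\phi)-G'(v,u,\phi)\big)$.

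\section{Metrics of critical order}

From now on $d\ge2$, $s=\frac d2+1$ and $\jb\xi=(1+|\xi|^2)^{1/2}$.

\begin{definition}
A Fourier multiplier $A=a(D)$ belongs to the class $\mathcal E$ if
\begin{enumerate}
\item $a$ is smooth, radial and positive;
\item $\partial^\alpha a(\xi)=O(\jb\xi^{d+2-|\alpha|})$ for all $\alpha$;
\item $a(\xi)=a_0|\xi|^{d+2}+a_1|\xi|^{d+1}+O(|\xi|^d)$ at infinity, with $a_0>0$.
\end{enumerate}
\end{definition}

\begin{example}
The operator $(1-\Delta)^s$ of the $H^s$ metric belongs to $\mathcal E$. In the plane this is the $H^2$ metric.
\end{example}

Let $A\in\mathcal E$, and let $K$ be the kernel of $A^{-1}$. Away from the origin $K$ is smooth and rapidly decreasing with all its derivatives, and $|\nabla^lK(x)|\lesssim|x|^{2-l}$ for $l\ge3$. By (3),
\[
1/a=a_0^{-1}\jb\xi^{-d-2}+c\jb\xi^{-d-3}+O(\jb\xi^{-d-4}).
\]
With $r=|x|$, the kernel of the first term is a positive multiple of the Bessel kernel $rK_1(r)$, which differs from $\frac12r^2\log r$ by a $C^3$ function. The kernel of the second term is a multiple of $(1+r)e^{-r}\in C^{2,1}$, and that of the third is $C^3$. Multiplying $A$ by a positive constant does not change the equation. We may therefore assume that, near the origin,
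\begin{equation}\label{eq:kernel}
K=K_0+\tilde K,\qquad K_0(x)=\tfrac12|x|^2\log|x|,\qquad \tilde K\in C^{2,1}.
\end{equation}
For momenta in $H^{-s}$ we write $(m,m')_*=\jb{m,K*m'}$, so that $\norm{Au}_*=\norm u_A$.

We will use the \emph{particle solutions} of~\eqref{eq:epdiff}; see~\cite{HM}. Let $m=\sum_k\mathbf p_k\delta_{\mathbf x_k}$ be a finite sum with distinct points $\mathbf x_k$. Then $u=K*m$ lies in $H^q$ for all $q<s+1$. Hamilton's equations for $\frac12\norm m_*^2$ read
\[
\dot{\mathbf x}_k=u(\mathbf x_k),\qquad \dot{\mathbf p}_k=-\nabla u(\mathbf x_k)^T\mathbf p_k ,
\]
and they imply~\eqref{eq:weak} in the form~\eqref{eq:local}. By~\cite{HPS} all their solutions are global if $\int_0(K(0)-K(r))^{-1/2}\,dr=\infty$, which is the case by~\eqref{eq:kernel}.

\section{Well-posedness of the EPDiff equation}

Let $0<\theta<1$, $\ell(\xi)=1+\log\jb\xi$ and $\omega=\exp(\ell^\theta)$. We set
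\[
\norm u_\theta=\norm{\omega\jb\xi^s\hat u}_{L^2},\qquad
\norm\phi_-=\norm{\omega^{-1}\jb\xi^s\hat\phi}_{L^2},\qquad
M(u)=\norm{\jb\xi\hat u}_{L^1}+\norm{\sqrt\ell\,\jb\xi^s\hat u}_{L^2},
\]
and denote by $X^\theta$ the Hilbert space with norm $\norm\cdot_\theta$. It is an algebra, and $\norm\cdot_-$ is equivalent to the dual norm with respect to $G$. By the Cauchy--Schwarz inequality,
\[
\norm u_{C^1}\lesssim M(u)\lesssim\norm{\ell\jb\xi^s\hat u}_{L^2}\lesssim\norm u_\theta .
\]

\begin{theorem}\label{thm:wp}
Let $A\in\mathcal E$, $0<\theta<1$ and $u_0\in X^\theta$. Then~\eqref{eq:spray} has a unique maximal solution $u\in C(I;X^\theta)$ with $u(0)=u_0$. It depends continuously on $u_0$, and its life span is bounded below in terms of $\norm{u_0}_\theta$. The energy is conserved, and
\begin{equation}\label{eq:tame}
\norm{u(t)}_\theta\le\norm{u_0}_\theta\exp\Big|C\int_0^tM(u)\,dt'\Big| .
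\end{equation}
If $\theta\ge\frac12$, then $I=\RR$.
\end{theorem}

\begin{remark}\label{rem:smooth}
Except for the last assertion, the proof applies without change to the weights $\omega=\jb\xi^{q-s}$, $q>s$. Since $H^q\subset X^{1/2}$, data in $H^q$ or $H^\infty$ thus have global solutions in the same space. In particular the blowup data of the next section cannot be chosen smooth.
\end{remark}

We first gather the estimates needed for the proof. Multilinear expressions are always extended from smooth fields by continuity.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item[(a)] Let $T$ be $G'$ or $G''$. Call any one of its arguments $\phi$ and the others $u_i$. Then
\[
|T|\lesssim\norm\phi_-\sum_i\norm{u_i}_\theta\prod_{k\ne i}M(u_k).
\]
\item[(b)] $|G'(\phi,u,v)|\lesssim M(\phi)\norm u_{H^s}\norm v_{H^s}$.
\item[(c)] $|\jb{\nabla_wv,v}_\theta|\lesssim\big(M(w)\norm v_\theta+\norm w_\theta M(v)\big)\norm v_\theta$.
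\item[(d)] There is a ball $\mathcal B$ about $0$ in $X^\theta$ such that, for $f\in\mathcal B$, the map $\psi=\id+f$ is a $C^1$ diffeomorphism and $\norm{v\circ\psi^{\pm1}}_\theta\le2\norm v_\theta$. The maps $(f,v)\mapsto v\circ\psi^{\pm1}$ are continuous from $\mathcal B\times X^\theta$ to $X^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=A^{1/2}=b(D)$ and $B_1(w,u)=\nabla_wBu-B\nabla_wu$. An integration by parts gives
\[
G'(w,u,v)=\int B_1(w,u)\cdot Bv+Bu\cdot B_1(w,v)+(\dv w)\,Bu\cdot Bv\;dx .
\]
In a multilinear symbol, let $R$ denote the largest of the numbers $\jb{\xi_i}$. The symbol of $B_1$ is $b_1(\zeta,\xi)=i\xi\,(b(\xi)-b(\xi+\zeta))$, where $\zeta$ is the frequency of $w$. As $s\ge2$, the mean value theorem yields
\[
|b_1|\lesssim|\zeta||\xi|R^{s-1},\qquad|\partial_\xi b_1|\lesssim|\zeta|R^{s-1},\qquad|\partial_\zeta b_1|\lesssim|\xi|R^{s-1}.
\]
Hence $B_2(w',w,u)=\nabla_{w'}B_1(w,u)-B_1(\nabla_{w'}w,u)-B_1(w,\nabla_{w'}u)$ has the symbol
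\[
i\zeta\otimes\big(b_1(\zeta,\xi)-b_1(\zeta+\zeta',\xi)\big)+i\xi\otimes\big(b_1(\zeta,\xi)-b_1(\zeta,\xi+\zeta')\big)=O(|\zeta'||\zeta||\xi|R^{s-1}).
\]
After a second integration by parts, each term of $G''$ consists of two factors of type $B$, $B_1$ or $B_2$ and of first derivatives of the remaining arguments. So the symbols of $G'$ and $G''$ are $O(R^{2s-2}\prod_i\jb{\xi_i})$. The frequencies add up to zero, so the two largest are comparable to $R$. We can therefore assign the factor $\jb{\xi_i}^s$ to each of these two, and the factor $\jb{\xi_i}$ to each of the others.

If $\phi$ carries one of the two largest frequencies, (a) follows from the inequalities of Cauchy--Schwarz and Young, since $\omega(2\xi)\lesssim\omega(\xi)$. Otherwise we decompose dyadically in $R$, use
\[
\int_{\jb\xi\le R}\jb\xi|\hat\phi|\,d\xi\lesssim\omega(R)\sqrt{\ell(R)}\,\norm\phi_- ,
\]
and give the factors $\omega(R)$ and $\sqrt{\ell(R)}$ to the two arguments of largest frequency. This proves (a). The same two cases with $\omega=1$ prove (b); when $u$ or $v$ has the lowest frequency, the factor $\sqrt{\ell(R)}$ is given to $\phi$.

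For (c), use the formula for $G'$ with $b$ replaced by $\tilde b=\omega\jb\xi^s$. The commutator then has a symbol bounded by $C|\zeta|\tilde b(\xi)+C|\xi|\tilde b(\zeta)$.

For (d), let first $f,v\in H^\infty$ and $\psi_\tau=\id+\tau f$. The field $v_\tau=v\circ\psi_\tau^{-1}$ solves $\partial_\tau v_\tau+\nabla_wv_\tau=0$ with $w=f\circ\psi_\tau^{-1}$. By (c), $|\partial_\tau\norm{v_\tau}_\theta|\lesssim\norm w_\theta\norm{v_\tau}_\theta$. The choice $v=f$ shows that $\norm w_\theta\le2\norm f_\theta$ if $\mathcal B$ is small, and both bounds follow. For fixed $v\in H^\infty$ the map $f\mapsto v\circ\psi$ is Lipschitz, since its derivative is multiplication by $\nabla v\circ\psi$. By density we obtain the bounds in general, as well as the continuity of $v\circ\psi$. That of $v\circ\psi^{-1}$ follows from $\norm{v\circ\psi_n^{-1}-v\circ\psi^{-1}}_\theta\le2\norm{v-(v\circ\psi^{-1})\circ\psi_n}_\theta$.
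\end{proof}

By (b), $\cN(u,\phi)$ is defined and continuous for $u\in H^s$. Mollifying $u$ shows that~\eqref{eq:local} remains valid if $m$ is a measure and $u$ is $C^1$ near the support of $\phi$. In particular, particle solutions are solutions in the sense of Theorem~\ref{thm:wp}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By Lemma~\ref{lem:est}(a), $Q$ is bounded on $X^\theta$ and $\norm{Q(u,u)}_\theta\lesssim M(u)\norm u_\theta$. Thus
\[
F(f,U)=Q(u,u)\circ\psi,\qquad u=U\circ\psi^{-1},\quad\psi=\id+f,
\]
is continuous on $\mathcal B\times X^\theta$. For smooth arguments, its derivative with respect to $f$ in the direction $w\circ\psi$ is $Q_1\circ\psi$, where $Q_1=\nabla_wQ(u,u)-2Q(\nabla_wu,u)$. From the definitions,
\[
G(Q_1,\phi)=\Gamma'(w,u,u,\phi)-G'(w,Q(u,u),\phi),
\]
so (a) gives $\norm{Q_1}_\theta\lesssim\norm w_\theta\norm u_\theta^2$. By density, $F$ is Lipschitz on bounded sets. Picard's theorem solves $\ddot f=F(f,\dot f)$ with $f(0)=0$ and $\dot f(0)=u_0$, for a time depending only on $\norm{u_0}_\theta$. Then $u=\dot f\circ\psi^{-1}$ solves~\eqref{eq:spray}, and it depends continuously on $u_0$ by (d).

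Conversely, let $u\in C(I;X^\theta)$ be a solution and $\psi=\id+f$ its flow. Applying (d) to the flows of mollifications of $u$ and passing to the limit, we see that $f$ is a Lipschitz curve in $\mathcal B$ for a short time. By~\eqref{eq:spray}, $u$ is $C^1$ in $(t,x)$, and $\dot f=u\circ\psi$, $\ddot f=Q(u,u)\circ\psi$. Both are continuous in $X^\theta$ by (d). Hence $f$ solves the same ordinary differential equation, and uniqueness follows.

For a curve $f\in C^2(I;H^\infty)$ in $\mathcal B$, put $u=\dot f\circ\psi^{-1}$ and $g=\ddot f\circ\psi^{-1}=u_t+\nabla_uu$. Then
\[
\frac d{dt}G(u,u)=G'(u,u,u)+2G(g,u),\qquad
\Big|\frac d{dt}\norm u_\theta^2\Big|\lesssim M(u)\norm u_\theta^2+\norm g_\theta\norm u_\theta ,
\]
by (c). The integrated forms extend to $f\in C^2(I;X^\theta)$ by density. For $g=Q(u,u)$ they give conservation of energy and~\eqref{eq:tame}.

Finally, splitting the frequencies at $\ell(\xi)=k\ge1$ yields
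\[
M(u)\lesssim\sqrt k\,\norm u_A+e^{-k^\theta/2}\norm u_\theta .
\]
Let $y=\log(e+\norm u_\theta)$ and $k=(2y)^{1/\theta}$. Then $M(u)\le Cy^{1/(2\theta)}$, with $C$ depending on the energy. If $\theta\ge\frac12$, then \eqref{eq:tame} and Gr\"onwall's inequality bound $y$ on bounded time intervals.
\end{proof}

\section{Blowup for the EPDiff equation}

We now come to the main result.

\begin{theorem}\label{thm:blowup}
Let $d\ge2$, $A\in\mathcal E$, $0<\theta<\frac12$ and $0<\eta<1$. There is an odd field $u_0\in X^\theta$ with $\norm{u_0}_A=1$ whose solution has a maximal existence time $T\le\eta$. Moreover:
\begin{enumerate}
\item $\int_0^T\norm{\nabla u}_{L^\infty}\,dt=\infty$;
\item as $t\to T$, $u(t)$ converges weakly in $H^s$ to a field $u_T$ with $\norm{u_T}_A\le\eta$;
\item as $t\to T$, in the sense of measures,
\[
|A^{1/2}u(t)|^2\,dx\rightharpoonup|A^{1/2}u_T|^2\,dx+\big(1-\norm{u_T}_A^2\big)\,\delta_0 .
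\]
\end{enumerate}
In particular, the equation is globally well-posed in $X^\theta$, $0<\theta<1$, if and only if $\theta\ge\frac12$.
\end{theorem}

\begin{corollary}\label{cor:flow}
Let $t\ne0$. The map $u(0)\mapsto u(t)$, defined on $H^\infty$ by Remark~\ref{rem:smooth}, does not extend to a continuous map from any neighbourhood of $0$ in $H^s$ to $H^s$.
\end{corollary}

\begin{proof}
Let $u$ be as in Theorem~\ref{thm:blowup}, $0<T'<T$ and $\nu=T'/t$. Then $\norm{\nu u_0}_A\le\eta/|t|$, which is as small as we wish. By continuous dependence in $X^\theta$, an extension would send $\nu u_0$ to $\nu u(T')$. As $T'\to T$ the data converge in $H^s$, but by (2) their images do not.
\end{proof}

The proof of Theorem~\ref{thm:blowup} rests on two lemmas. The first reduces the motion of a family of particles to a billiard, and the second follows one orbit of this billiard. Until the end of the second lemma all systems of particles are finite.

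\subsection*{Clusters}
All particles and their momenta lie in the plane $\RR^2\times\{0\}$. For $z=(x,y)$ define the momenta
\[
\alpha_z=\frac1{4x}\sum_{\iota,\iota'=\pm1}\iota\,\delta_{(\iota x,\iota'y)}\,(1,0),\qquad
\beta_z=\frac1{4y}\sum_{\iota,\iota'=\pm1}\iota'\,\delta_{(\iota x,\iota'y)}\,(0,1).
\]
Thus $\jb{\alpha_z,v}$ is the average of $\partial_1v_1$ over the horizontal sides of the rectangle with corners $(\pm x,\pm y)$, and $\jb{\beta_z,v}$ is the average of $\partial_2v_2$ over its vertical sides. We have $(\alpha_z,\beta_{z'})_*=0$ and
\begin{equation}\label{eq:gram}
(\alpha_z,\alpha_{z'})_*=\frac1{4xx'}\sum_\pm\big(K(x-x',y\pm y')-K(x+x',y\pm y')\big).
\end{equation}
The formula for $\beta$ is obtained by exchanging the axes.

A \emph{cluster of sign} $\sigma=\pm1$ is a momentum $p\alpha_z+q\beta_z+\mu\gamma$, where $x,y>0$ and
\[
\gamma=\alpha_{(xe^h,0)}-\alpha_z\quad\text{if }\sigma=1,\qquad
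\gamma=\beta_{(0,ye^h)}-\beta_z\quad\text{if }\sigma=-1 .
\]
It consists of six particles. We write
\[
Z=(\log x,\log y),\qquad P=(p,q),\qquad\rho=(y/x)^\sigma .
\]
The particle system commutes with the coordinate reflections, so a sum of clusters $m=\sum_jm_j$ remains a sum of clusters. On such configurations the canonical form $\sum\mathbf p_k\cdot d\mathbf x_k$ equals $\sum(P_j\cdot dZ_j+\mu_j\,dh_j)$. Hence the motion is given by Hamilton's equations for $\frac12\norm m_*^2$, with positions $(Z_j,h_j)$ and momenta $(P_j,\mu_j)$.

Let $\sigma=1$. Because $K_0(x\zeta)=x^2K_0(\zeta)+\frac12x^2|\zeta|^2\log x$, the contribution of $K_0$ to~\eqref{eq:gram} has the form
\begin{equation}\label{eq:self}
-\log x+\big(\text{a $C^1$ function of }(h,\rho)\in[-1,1]\times[0,1]\big)
\end{equation}
whenever both points belong to $\{(x,\rho x),(xe^h,0)\}$. So the contribution of $K_0$ to $(\gamma,\gamma)_*$ is a $C^1$ function $W(h,\rho)$, and the same function arises for $\sigma=-1$. With $g(r)=K_0(0,r)-K_0(2,r)$ we find
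\[
W(0,\rho)=\tfrac14\big(3g(0)-4g(\rho)+g(2\rho)\big)=\tfrac{\log2}2\,\rho^2+O(\rho^4),
\]
which is analytic at $\rho=0$. We fix $\rho_*\in(0,1)$ and $\mu_*>0$ such that
\begin{equation}\label{eq:wall}
\partial_\rho W(0,\rho)>0\quad\text{on }(0,\rho_*],\qquad\mu_*^2\,W(0,\rho_*)=1 .
\end{equation}

\subsection*{The reduced equations}
Let $L$ be a large parameter and set
\[
\kappa_{2n}=4^nL,\qquad\kappa_{2n+1}=\kappa_{2n}+\kappa_{2n}^{2/3},\qquad\eps_j=\kappa_j^{-10}.
\]
We consider clusters $m_j=p_j\alpha_j+q_j\beta_j+\mu_j\gamma_j$, $0\le j\le2N$, in the compact region $\cR$ defined by
\[
|Z_j+(\kappa_j,\kappa_j)|\le\sqrt{\kappa_j},\qquad\rho_j\le1,\qquad|h_j|\le1,\qquad|\mu_j|\le2\mu_*,\qquad|P_j|\le2\kappa_j^{-1/2}.
\]
Unless stated otherwise, constants do not depend on $L$, $N$, the indices or the time. The symbol $o(1)$ refers to $L\to\infty$ and is uniform in the other variables. Note that $j+1\lesssim\log\kappa_j$.

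\begin{lemma}\label{lem:red}
Put $\Phi_j=\mu_j^2\rho_j\,\partial_\rho W(h_j,\rho_j)$ and $S_j=|P_j|^2+|h_j|+\rho_j$. In $\cR$ we have:
\begin{enumerate}
\item[(a)] $\dot Z_j=\sum_i\min(\kappa_i,\kappa_j)P_i+O(\log\kappa_j)$, and in particular $\dot Z_j=O(\sqrt{\kappa_j})$.
\item[(b)] $\dot P_j=\frac12\sigma_j\Phi_j\,(1,-1)+O\big(\eps_j+\sum_{i\ge j}|P_i|\big)$.
\item[(c)] $\dot h_j=O(|h_j|+\rho_j+\eps_j)$ and $\dot\mu_j=O(1)$.
\item[(d)] $\norm{\gamma_j}_*^2\lesssim|h_j|+\rho_j+\eps_j$, and for every $J$,
\[
\Big\Vert\sum_{j<J}(p_j\alpha_j+q_j\beta_j)\Big\Vert_*^2=\sum_{i,j<J}\min(\kappa_i,\kappa_j)\,P_i\cdot P_j+o(1).
\]
\item[(e)] $M(K*m_j)^2\lesssim\kappa_j^3S_j$ and $\norm{K*m_j}_\theta^2\lesssim\exp(6\kappa_j^\theta)\,S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We examine the products of $\alpha_i,\beta_i,\gamma_i$ with $\alpha_j,\beta_j,\gamma_j$ for $i\le j$, as functions of the positions $(Z_k,h_k)$. Call such a function \emph{$j$-negligible} if it is $O(\kappa_j^{-20})$ together with its first derivatives.

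Let $i=j$, and by symmetry $\sigma_j=1$. The contribution of $\tilde K$ to~\eqref{eq:gram} is an average of the Lipschitz function $-\partial_1^2\tilde K$ over differences of points on the sides of the two rectangles. It is therefore equal to $-\partial_1^2\tilde K(0)$ up to a $j$-negligible term, and likewise for $\beta$. The contribution of $K_0$ is described by~\eqref{eq:self}, except in $(\beta_j,\beta_j)_*$, where it equals
\[
-\tfrac12\log(4xy)-\frac{(1+\rho^2)\log(1+\rho^2)}{4\rho^2}.
\]
Its contribution to a product with the factor $\gamma_j$ is a $C^1$ function of $(h_j,\rho_j)$ that vanishes at $(0,0)$.

Now let $i<j$. Let $v$ be one of $K*\alpha_i$, $K*\beta_i$, $K*\gamma_i$, or a first derivative of one of these with respect to $(Z_i,h_i)$. Then $v$ is odd, and $|\nabla^3v|\lesssim e^{2\kappa_i+2\sqrt{\kappa_i}}$ on the ball of radius $\frac1{10}e^{-\kappa_i-\sqrt{\kappa_i}}$. Since $\kappa_j-\kappa_i\ge\frac12\kappa_j^{2/3}$, on the convex hull of the $j$-th cluster we have
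\[
|\nabla v(\zeta)-\nabla v(0)|+|\zeta||\nabla^2v(\zeta)|\lesssim e^{-2(\kappa_j-\kappa_i)+4\sqrt{\kappa_j}}\lesssim\kappa_j^{-20}.
\]
Up to $j$-negligible terms we may thus replace $\alpha_j$, $\beta_j$, $\gamma_j$ by the functionals $\partial_1v_1(0)$, $\partial_2v_2(0)$ and $0$. Moreover, for a point $z$ of the $i$-th cluster with $x>0$,
\[
\partial_1(K*\alpha_z)_1(0)=-\partial_1K(z)/x=-\log|z|+\text{const}+(\text{$i$-negligible}),
\]
and likewise for $\beta$.

In summary, for $i\le j$:
\begin{itemize}
\item all products have bounded first derivatives;
\item $(\alpha_i,\alpha_j)_*$ and $(\beta_i,\beta_j)_*$ are $\kappa_i+O(\sqrt{\kappa_i})$;
\item products with the factor $\gamma_i$ are $O(|h_i|+\rho_i+\eps_i)$, and $(\gamma_j,\gamma_j)_*-W(h_j,\rho_j)$ is $j$-negligible;
\item if $i<j$, then up to $j$-negligible terms no product depends on $(Z_j,h_j)$, and those with the factor $\gamma_j$ vanish.
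\end{itemize}
We insert this into Hamilton's equations
\[
\dot Z_j=\big((\alpha_j,m)_*,(\beta_j,m)_*\big),\qquad\dot h_j=(\gamma_j,m)_*,\qquad(\dot P_j,\dot\mu_j)=-\tfrac12\partial_{(Z_j,h_j)}\norm m_*^2 .
\]
As $\sum_i\min(\kappa_i,\kappa_j)^{1/2}|P_i|\lesssim j+1$, we obtain (a), (b) and (c). We also obtain (d), with the error $O\big(\sum_j(j+1)\kappa_j^{-1/2}\big)$.

For (e), note that $\hat\alpha_z(\xi)$ is a constant multiple of $x^{-1}\sin(x\xi_1)\cos(y\xi_2)$. Hence
\[
|\hat\alpha_j|+|\hat\beta_j|\lesssim\min(|\xi|,e^{2\kappa_j}),\qquad|\hat\gamma_j|\lesssim\min\big((|h_j|+\rho_j)|\xi|,e^{2\kappa_j}\big),
\]
and so $\jb\xi^{-2s}|\hat m_j|^2\lesssim S_j\jb\xi^{-d}\min(1,e^{2\kappa_j}/|\xi|)$. It remains to integrate this against $\ell^2$ and against $\omega^2$.
\end{proof}

To see the billiard, introduce the unit vectors $e_j=\kappa_j^{-1/2}\mathbf 1_{[0,\kappa_j]}$ of $L^2(0,\infty)$, and put
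\[
c_j=\sqrt{\kappa_j}\,(q_j-p_j),\qquad\tilde c_j=\sqrt{\kappa_j}\,(q_j+p_j),\qquad V=\sum_jc_je_j .
\]
We have $\jb{e_i,e_j}=\min(\kappa_i,\kappa_j)/\sqrt{\kappa_i\kappa_j}$, and therefore
\begin{equation}\label{eq:angles}
\jb{e_{2k},e_{2n}}=2^{-|n-k|},\qquad\norm{e_{2n+1}-e_{2n}}\lesssim\kappa_{2n}^{-1/6}.
\end{equation}
By Lemma~\ref{lem:red}(a),
\begin{equation}\label{eq:speed}
\frac d{dt}\log\frac{y_j}{x_j}=\sqrt{\kappa_j}\,\jb{V,e_j}+O(\log\kappa_j),\qquad\jb{V,e_j}=O(1).
\end{equation}
Thus $V$ plays the role of a velocity, and the $j$-th cluster that of a wall with normal $e_j$. The reflections with normals $e_{2n+2}$ and $e_{2n}$, in this order, act by
\[
e_{2n}\longmapsto e_{2n}-e_{2n+2}\longmapsto-e_{2n+2}.
\]
We now place the walls so that they are hit in the order $2,1,4,3,6,5,\dots$

\subsection*{The cascade}
Fix $\vartheta\in(\theta,\frac12)$, and set $\lambda=4^\vartheta\in(1,2)$ and $\Lambda_n=(4^nL)^\vartheta$ for $n\ge-1$. For $n\ge0$ let
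\[
\sigma_{2n}=(-1)^{n-1},\qquad\sigma_{2n+1}=(-1)^n,\qquad D_{2n}=\Lambda_{n-1},\qquad D_{2n+1}=\Lambda_n+\sqrt{\Lambda_n}.
\]
Define $Y_j$ by $\rho_j=\eps_j\exp(\sigma_jY_j-D_j)$, so that $\dot Y_j$ is given by~\eqref{eq:speed}. The $j$-th cluster is \emph{in contact} when $\rho_j>\eps_j$, that is, when $\sigma_jY_j>D_j$. The initial data are
\begin{equation}\label{eq:data}
\begin{gathered}
x_jy_j=e^{-2\kappa_j},\qquad Y_j=-\Lambda_{-1},\qquad h_j=0,\qquad\mu_j=\mu_*,\qquad\tilde c_j=0,\\
c_0=1,\qquad c_j=0\quad(j\ge1).
\end{gathered}
\end{equation}
They satisfy $|Z_j+(\kappa_j,\kappa_j)|=o(\sqrt{\kappa_j})$ and lie in the interior of $\cR$, and no cluster is in contact. Finally, let
\[
\tau_n=\frac{\Lambda_{n-1}+\Lambda_n}{\sqrt{\kappa_{2n}}}=\tau_0\Big(\frac\lambda2\Big)^n .
\]
Since $\vartheta<\frac12$, we have $\sum_n(n+1)\tau_n=o(1)$.

\begin{lemma}\label{lem:cascade}
Let $L$ be large. For every $N$ there are times $0=t_0<t_0'<t_1<t_1'<\dots<t_N$ such that the solution with data~\eqref{eq:data}, $0\le j\le2N$, stays in $\cR$ on $[0,t_N]$, and for $0\le n<N$:
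\begin{enumerate}
\item[(a)] $t_n'-t_n=(1+o(1))\tau_n$ and $t_{n+1}-t_n'=o(\tau_n)$.
\item[(b)] On $[t_n,t_n']$ there is no contact, $V=(-1)^ne_{2n}+o(1)$, and $Y_{2n}$ changes by at least $\Lambda_n$.
\item[(c)] On $[t_n',t_{n+1}]$ there are exactly two contacts, first of the cluster $2n+2$ and then of the cluster $2n+1$. Each lasts for a time $O(\kappa_{2n}^{-1/2}\log\kappa_{2n})$, and $V$ stays within $o(1)$ of the span of $e_{2n}$ and $e_{2n+2}$.
\item[(d)] On $[0,t_{n+1}]$ we have $\sum_j|\tilde c_j|=o(1)$, and $S_j\le2\eps_j$ for $j>2n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $[t_n,t_{n+1}]$ the $n$-th stage and argue by induction on $n$. We assume that the earlier stages are as described, that no cluster is in contact at $t_n$, and that
\begin{equation}\label{eq:ind}
\begin{gathered}
\norm{V(t_n)-(-1)^ne_{2n}}\le E_n:=C_1\sum_{k<n}\big((k+1)\tau_k+\kappa_{2k}^{-1/6}\big),\\
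|(-1)^nY_{2n}(t_n)+\Lambda_{n-1}|\le3\sqrt{\Lambda_{n-1}} .
\end{gathered}
\end{equation}
This holds for $n=0$. The constant $C_1$ is fixed in Step 3. We have $\sup_nE_n=o(1)$, and the errors in the description of a stage depend on the earlier errors only through~\eqref{eq:ind}. They are therefore uniform in $n$.

Let $t^*\le t_n+2\tau_n$ be maximal such that, on $[t_n,t^*]$, the solution stays in $\cR$ and no cluster other than $2n+1$ and $2n+2$ is in contact. Note that $t^*=o(1)$. Steps 1--3 describe the motion as long as $t\le t^*$, and Step 4 shows that $t^*$ is not reached before the stage is complete.

\emph{Step 1: error terms.} By Lemma~\ref{lem:red}(a) and (c),
\begin{equation}\label{eq:slow}
|Z_j+(\kappa_j,\kappa_j)|=o(\sqrt{\kappa_j}),\qquad h_j=o(1),\qquad\mu_j=\mu_*+o(1).
\end{equation}
Let $J\ge0$, and suppose that no cluster $j>J$ has yet been in contact. Then $\Phi_j=O(\eps_j)$ for these $j$. Gr\"onwall's inequality, applied to $\max_{j>J}|P_j|/\eps_j$ and to $|h_j|$, gives the first of the bounds
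\begin{equation}\label{eq:dormant}
|P_j|+|h_j|\le\eps_j,\qquad|Y_j-Y_J|\le\log\kappa_j\qquad(j>J).
\end{equation}
The second follows from Lemma~\ref{lem:red}(a): the terms with $i\le J$ cancel in $\dot Y_j-\dot Y_J$, which is thus $O(\log\kappa_j)$.

Define $r_j$ by $\dot c_j=-\sigma_j\sqrt{\kappa_j}\,\Phi_j\mathbf 1_{\{\rho_j>\eps_j\}}+r_j$. Lemma~\ref{lem:red}(b) and~\eqref{eq:dormant} with $J=2n+2$ show that, in the $n$-th stage,
\begin{equation}\label{eq:drift}
\sum_j\big(|r_j|+|\dot{\tilde c}_j|\big)\lesssim1+\sum_i\sqrt{\kappa_i}\,|P_i|\lesssim n+1 .
\end{equation}
The integral of the left side over all stages so far is therefore $o(1)$. Together with~\eqref{eq:dormant} this gives (d).

\emph{Step 2: a contact is a reflection.} Let $j\in\{2n+1,2n+2\}$, $\kappa=\kappa_j$ and $b=\sigma_j\jb{V,e_j}$. Suppose that the cluster $j$ enters into contact with $b=\frac12+o(1)$, and that no other cluster can be in contact during the following time $\kappa^{-1/2}\log^2\kappa$. During that time, and while the contact lasts, \eqref{eq:speed} and~\eqref{eq:drift} give
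\[
\frac d{dt}\log\rho_j=\sqrt\kappa\,b+O(\log\kappa),\qquad\dot b=-\sqrt\kappa\,\Phi_j+O(\log\kappa).
\]
Hence $\mathcal H=\frac12b^2+\mu_j^2W(h_j,\rho_j)$ satisfies $\dot{\mathcal H}=O(\log\kappa)$, and $\mathcal H=\frac18+o(1)$. By~\eqref{eq:wall} and~\eqref{eq:slow} it follows that $\rho_j<\rho_*$ and $|b|\le\frac12+o(1)$. It also follows that $\rho_j$, and therefore $\Phi_j$, is bounded below by a positive constant whenever $|b|\le\frac14$.

While $b>\frac14$, the quantity $\log\rho_j$ increases from $-10\log\kappa$ at a rate of at least $\sqrt\kappa/5$. So $b$ reaches $\frac14$ within a time $O(\kappa^{-1/2}\log\kappa)$. It then decreases to $-\frac14$ within a time $O(\kappa^{-1/2})$, and it stays below this value because $\dot b<0$ there. From then on $\log\rho_j$ decreases at a rate of at least $\sqrt\kappa/5$. Thus the contact ends after a total time $O(\kappa^{-1/2}\log\kappa)$.

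Between the two ends of the contact, $\mathcal H$, $h_j$ and $\mu_j$ change by $O(\kappa^{-1/2}\log^2\kappa)$, while $\rho_j$ has the same value. So $b$ is reversed up to an error of this size. By~\eqref{eq:drift}, the component of $V$ orthogonal to $e_j$ varies by no more than this. Hence $V$ undergoes the reflection with normal $e_j$, up to an error $O(\kappa^{-1/2}\log^2\kappa)$. During the contact, $c_j$ varies by at most $1+o(1)$.

\emph{Step 3: the course of the stage.} We take $n$ even. For odd $n$ one only has to reverse the signs of $V$ and of the $Y_j$.

Until the first contact, \eqref{eq:ind} and~\eqref{eq:drift} give $V=e_{2n}+o(1)$, so that $\dot Y_{2n}=(1+o(1))\sqrt{\kappa_{2n}}$. By~\eqref{eq:dormant} with $J=2n$, both $Y_{2n+1}$ and $Y_{2n+2}$ equal $Y_{2n}+O(\log\kappa_{2n})$. Now
\[
D_{2n+2}=\Lambda_n,\qquad D_{2n+1}-D_{2n+2}=\sqrt{\Lambda_n},\qquad\log^2\kappa_{2n}=o(\sqrt{\Lambda_n}).
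\]
So the cluster $2n+2$ is the first to enter into contact, at a time $t_n'$ for which (b) and the first half of (a) hold. At this time $b=\frac12+o(1)$ by~\eqref{eq:angles}, and $Y_{2n+1}$ is at distance $(1+o(1))\sqrt{\Lambda_n}$ from $D_{2n+1}$. Since $\dot Y_{2n+1}=O(\sqrt{\kappa_{2n}})$, Step 2 applies.

After this contact $V=e_{2n}-e_{2n+2}+o(1)$. By~\eqref{eq:angles} and~\eqref{eq:speed},
\[
\dot Y_{2n+1}=\big(\tfrac12+o(1)\big)\sqrt{\kappa_{2n}},\qquad\dot Y_{2n+2}=-(1+o(1))\sqrt{\kappa_{2n}} .
\]
Hence the cluster $2n+1$ enters into contact after a time $O(\sqrt{\Lambda_n/\kappa_{2n}})=o(\tau_n)$, again with $b=\frac12+o(1)$. By then $Y_{2n+2}=\Lambda_n-(2+o(1))\sqrt{\Lambda_n}$, so Step 2 applies once more. We define $t_{n+1}$ as the end of this contact. This proves (a) and (c).

Reflections are isometries. Therefore \eqref{eq:angles}, \eqref{eq:drift} and Step 2 give
\[
\norm{V(t_{n+1})+e_{2n+2}}\le E_n+C\big((n+1)\tau_n+\kappa_{2n}^{-1/6}\big),
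\]
where $C$ does not depend on $C_1$ once $L$ is large. With $C_1=C$ we recover~\eqref{eq:ind} for $n+1$.

\emph{Step 4: nothing else happens.} We check that the conditions defining $t^*$ cannot fail during the motion just described. By (a), the time $t_n+2\tau_n$ is not reached. By~\eqref{eq:drift} and Step 2 we have $|c_j|\le1+o(1)$, $\tilde c_j=o(1)$ and $\rho_j<\rho_*$. Together with~\eqref{eq:slow}, this keeps the solution in the interior of $\cR$.

Let $j>2n+2$. Then $D_j\ge\lambda\Lambda_n$ and $\log\kappa_j=o(D_j)$. By~\eqref{eq:dormant} and Step 3,
\[
|Y_j|\le|Y_{2n+2}|+\log\kappa_j\le(1+o(1))\Lambda_n+\log\kappa_j<D_j .
\]

Finally, let $0\le j\le2n$, say $j\in\{2k-1,2k\}$ with $k\le n$. Then $\sigma_j=(-1)^{k-1}$ and $\rho_j(t_k)\le\eps_j$. Put $\chi=\jb{e_j,e_{2k}}\in[\frac12,1]$. By~\eqref{eq:speed}, the derivative of $\kappa_j^{-1/2}\log\rho_j$ equals $-\chi+o(1)<0$ on $[t_k,t_k']$. It is at most $2^{-i}\chi+o(1)$ on $[t_{k+i},t_{k+i}']$, and it is bounded on the remaining intervals, whose total length is $o(\tau_k)$. So after the time $t_k'$,
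\[
\kappa_j^{-1/2}\log\frac{\rho_j}{\eps_j}\le\chi\tau_k\Big(-1+\sum_{i\ge1}\Big(\frac\lambda4\Big)^i+o(1)\Big)<0,
\]
because $\lambda<2$. No other cluster enters into contact, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $u^N$ be the solution of Lemma~\ref{lem:cascade}. We first show that the clusters left behind carry little energy:
\begin{equation}\label{eq:rest}
\Big\Vert\sum_{j<2n}m_j(t)\Big\Vert_*=o(1)\qquad\text{for }t_n\le t\le t_N .
\end{equation}
These clusters are not in contact, and each has had at most one contact. Lemma~\ref{lem:red}(c) and Lemma~\ref{lem:cascade}(c) give $|h_j|\lesssim\kappa_j^{-1/2}\log\kappa_j$, so that $\sum_{j<2n}\norm{\gamma_j}_*=o(1)$. By Lemma~\ref{lem:red}(d) and Lemma~\ref{lem:cascade}(d), the square of the norm of the remaining part is $\frac12\norm{\sum_{j<2n}c_je_j}^2+o(1)$.

By~\eqref{eq:angles}, replacing each $e_{2k+1}$ by $e_{2k}$ changes this sum, and also $V$, by $o(1)$. The Gram matrix $(2^{-|k-k'|})$ of the vectors $e_{2k}$ lies between $\frac13$ and $3$ times the identity. By Lemma~\ref{lem:cascade}, $V$ is within $o(1)$ of the span of the $e_{2k}$ with $k\ge n$. The lower bound on the Gram matrix thus gives $\sum_{k<n}|c_{2k}+c_{2k+1}|^2=o(1)$, and the upper bound then gives~\eqref{eq:rest}. Lemma~\ref{lem:red}(d) at $t=0$ also shows that $\norm{u^N}_A^2=\frac12+o(1)$.

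Now fix a large $L$ and let $N\to\infty$. For $j\ge1$ the data~\eqref{eq:data} satisfy $S_j=\rho_j\le\exp(-c\kappa_j^\vartheta)$ with $c>0$. Since $\vartheta>\theta$, Lemma~\ref{lem:red}(e) shows that $u^N(0)$ converges in $X^\theta$ to an odd field $u_0$.

Along a subsequence, all the times $t_n$ and $t_n'$ converge. We keep the same names for the limits, and put $T=\lim_nt_n\le2\sum_n\tau_n$. By Lemma~\ref{lem:red}, the variables of each fixed cluster are Lipschitz in time, uniformly in $N$. We may thus assume that they converge locally uniformly on $[0,T)$, and their limits extend continuously to $[0,T]$.

Let $T'<T$. By Lemma~\ref{lem:cascade}(d) and Lemma~\ref{lem:red}(e), the series $\sum_jM(K*m_j)$ converges on $[0,T']$ uniformly in $t$ and $N$. Hence $u^N$ is bounded in $X^\theta$ on this interval, by~\eqref{eq:tame}. Theorem~\ref{thm:wp} now shows that the solution $u$ with initial value $u_0$ exists on $[0,T']$ and is the limit of $u^N$ there. Its momentum is $m=\sum_{j\ge0}m_j$, and~\eqref{eq:rest} holds for $t_n<t\le T$.

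As $|\dot Y_{2n}|\le2\norm{\nabla u^N}_{L^\infty}$, Lemma~\ref{lem:cascade}(b) gives $\int_{t_n}^{t_n'}\norm{\nabla u}_{L^\infty}\,dt\ge\Lambda_n/2$ in the limit. This proves (1).

Every weak limit point in $H^{-s}$ of $m(t)$, as $t\to T$, is odd and coincides with $\sum_jm_j(T)$ away from the origin. The same is true of every weak limit point of the partial sums $\sum_{j<2n}m_j(T)$. An odd element of $H^{-s}$ supported at the origin vanishes, because the only polynomials $\Pi$ with $\jb\xi^{-s}\Pi\in L^2$ are the constants. Hence $m(t)$ and the partial sums converge weakly to the same limit $Au_T$, and $\norm{u_T}_A=o(1)$ by~\eqref{eq:rest}. The energy is conserved and equals $\frac12+o(1)$, so the convergence is not strong. Therefore $T$ is the maximal existence time.

For fixed $n$, the sum $\sum_{j<2n}m_j(t)$ converges strongly in $H^{-s}$ as $t\to T$. The rest of $m(t)$ converges weakly and is supported in the ball of radius $e^{-\kappa_{2n}/2}$. The kernel of $A^{-1/2}$ is smooth and rapidly decreasing away from the origin. Hence $A^{1/2}u(t)=A^{-1/2}m(t)$ converges strongly in $L^2(\{|x|>r\})$ for every $r>0$, and all the missing energy concentrates at the origin.

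Replacing $u$ by $\nu u(\nu t)$ with $\nu=\norm{u_0}_A^{-1}=\sqrt2+o(1)$, we obtain (2), (3) and $T\le\eta$ for large $L$.
\end{proof}

\section{Weak solutions of the EPDiff equation}

A \emph{weak solution} is a weakly continuous curve in $H^s$ that satisfies~\eqref{eq:weak}, integrated in time, for all $\phi\in C_c^\infty$.

\begin{theorem}\label{thm:weak}
Let $u$, $T$ and $\eta$ be as in the proof of Theorem~\ref{thm:blowup}. There is a weak solution $v$ on $\RR$ with $v(T)=u_T$ and $\norm{v(t)}_A\le\eta$ for all $t$. Consequently:
\begin{enumerate}
\item $u$, continued by $v$, is a weak solution on $[0,\infty)$ whose energy is $1$ for $t<T$ and at most $\eta^2$ for $t\ge T$;
\item $-u(T-t)$ and $-v(T-t)$ are two different weak solutions with the initial value $-u_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v^n$ be the particle solution whose momentum at time $T$ is $\sum_{j<2n}m_j(T)$. It is global and odd, and $\norm{v^n}_A\le\eta$ by~\eqref{eq:rest}. By~\eqref{eq:weak} and Lemma~\ref{lem:est}(b), the functions $G(v^n,\phi)$ are uniformly Lipschitz in time. So a subsequence converges weakly, for each $t$, to a weakly continuous odd $v$ with $v(T)=u_T$ and $\norm v_A\le\eta$.

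We first show that $v$ satisfies~\eqref{eq:weak} when $\phi$ vanishes near the origin. We have
\[
|v^n(x)-v^n(x')|\le\eta\sqrt{2\big(K(0)-K(x-x')\big)},
\]
which is an Osgood modulus by~\eqref{eq:kernel}. So on a compact time interval, two trajectories that are apart at time $T$ remain apart, uniformly in $n$. The origin is a trajectory, and the positions at time $T$ accumulate only there. Hence, for $r>0$, the number of particles in $\{|x|>r\}$ is bounded, and each of them keeps a definite distance from all other particles. Testing with bump functions bounds their momenta. Thus $Av^n$ is bounded as a measure on $\{|x|>r\}$, and $v^n$ is bounded in $C^{1,1/2}$ on $\{|x|>2r\}$. We can therefore pass to the limit in~\eqref{eq:local}.

It remains to remove the singularity. For even $\phi$ both sides of~\eqref{eq:weak} vanish, so let $\phi$ be odd. Choose a radial $\chi\in C_c^\infty$ that equals $1$ near $0$, and put
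\[
\phi_J=\frac1J\sum_{k=J+1}^{2J}\phi^k,\qquad\phi^k(x)=\chi(2^kx)\phi(x).
\]
Then $\phi-\phi_J$ vanishes near the origin. Let $\Delta_l$, $l\ge0$, be the Littlewood--Paley projections, with radial symbols. Since $\phi(0)=0$, the functions $2^k\phi^k(2^{-k}\cdot)$ are bounded in $C_c^\infty$, and scaling gives
\[
2^{ls}\big(\norm{\Delta_l\phi^k}_{L^2}+\norm{\,|x|\nabla\Delta_l\phi^k}_{L^2}\big)\lesssim2^{-|l-k|}.
\]
It follows that $\norm{\phi_J}_{H^s}\lesssim J^{-1/2}$ and $M(\phi_J)\lesssim1$.

If $w\in H^s$ is odd, then $|\Delta_{\le l}w(x)|\lesssim\sqrt{l+1}\,|x|\,\norm w_{H^s}$. In the decomposition
\[
\nabla_w\phi_J=\sum_l\Delta_{\le l}w\cdot\nabla\Delta_l\phi_J+\sum_l\Delta_lw\cdot\nabla\Delta_{<l}\phi_J
\]
the $l$-th terms have frequencies $O(2^l)$. As $s>0$, we obtain
\[
\norm{\nabla_w\phi_J}_{H^s}^2\lesssim\Big(\sum_l(l+1)4^{ls}\norm{\,|x|\nabla\Delta_l\phi_J}_{L^2}^2+M(\phi_J)^2\Big)\norm w_{H^s}^2\lesssim\norm w_{H^s}^2 .
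\]
With Lemma~\ref{lem:est}(b), this shows that the quadratic forms $\cN(\cdot,\phi_J)$ are uniformly bounded on the odd fields in $H^s$. They tend to zero on smooth fields by~\eqref{eq:local}, and hence on all odd fields. Also $G(v,\phi_J)\to0$. We apply~\eqref{eq:weak} to $\phi-\phi_J$ and conclude by dominated convergence.
\end{proof}

\end{document}
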